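\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage[colorlinks]{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hop}{\mathrm{hop}}

\title{Scattering Partitions of Planar and Low Treewidth Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser [ICALP'20] conjectured that minor-free graphs have \emph{scattering partitions}: for every $\Delta$, the vertices can be partitioned into connected clusters of diameter at most $\Delta$ so that each shortest path of length at most $\Delta$ meets $O(1)$ clusters. A relaxation of this notion, the shortcut partition of Chang et al.\ [FOCS'23, SODA'24], has led to low treewidth additive embeddings, constant size tree covers, and a solution of the Steiner point removal problem. The conjecture itself remained open, even for planar graphs.

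We disprove the conjecture. We construct $n$-vertex planar graphs with unique shortest paths in which, for every such partition, some shortest path of length at most $\Delta$ meets $\Omega(\log\log n)$ clusters.

We also determine exactly where the conjecture holds. Graphs of treewidth $t$, with ties between shortest paths broken consistently, have scattering partitions in which a path meets $2^{O(t\log t)}$ clusters. This was previously known for $t\le 2$. Hence a minor-closed family has scattering partitions if and only if it has bounded treewidth.
\end{abstract}

\tableofcontents

\section{Introduction}

A fruitful way to study a planar or minor-free metric is to compare it with a metric of small treewidth. Fox-Epstein, Klein, and Schild~\cite{FKS19} embedded planar graphs of diameter $D$ into treewidth $\mathrm{poly}(1/\eps)$ with additive distortion $\eps D$. For minor-free graphs, Cohen-Addad, Filtser, Klein, and Le~\cite{CFKL20} gave a stochastic version with treewidth $O_\eps(\log n)$, which Filtser and Le~\cite{FL22} reduced to $O_\eps((\log\log n)^2)$. Recently, Le~\cite{Le26} obtained the optimal treewidth $O(\log n/\eps)$ for expected multiplicative distortion $1+\eps$. These results say that, for \emph{distances}, excluding a minor is almost as good as bounding the treewidth. We ask whether the same is true for the \emph{shortest paths} themselves.

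Filtser~\cite{Fil20} introduced the following notion, which describes how well a graph can be clustered without fragmenting its shortest paths.

\begin{definition}[Scattering partition]\label{def:scattering}
Let $G$ be an edge-weighted graph, and let $\sigma,\tau\geq 1$ and $\Delta>0$. A partition of $V(G)$ into \emph{clusters} is \emph{$(\sigma,\tau,\Delta)$-scattering} if:
\begin{enumerate}[noitemsep]
\item every cluster induces a connected subgraph, and $d_G(u,v)\le\Delta$ for any two vertices $u,v$ of the same cluster;
\item every shortest path of length at most $\Delta/\sigma$ meets at most $\tau$ clusters.
\end{enumerate}
\end{definition}

Except in \Cref{thm:ties}, we assume that shortest paths are unique or that ties are broken consistently (see \Cref{sec:prelim}). A graph family is \emph{scatterable} if there is a constant $\tau$ such that each of its graphs, with any edge weights, has a $(1,\tau,\Delta)$-scattering partition for every $\Delta$. Allowing any constant $\sigma$ defines the same families.

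Filtser showed that scattering partitions solve the Steiner point removal problem. He proved that trees, cactus graphs, and graphs of bounded pathwidth are scatterable, and conjectured that so is every family excluding a fixed minor~\cite[Conjecture 1]{Fil20}. Hershkowitz and Li~\cite{HL22} proved the conjecture for series-parallel graphs, that is, for treewidth $2$.

Two natural relaxations of the conjecture are true. If clusters may be disconnected, then minor-free graphs have partitions in which even a whole ball of radius $\Omega(\Delta)$ meets $O(1)$ clusters~\cite{Fil20}. If a shortest path may be replaced by another path between its endpoints, one arrives at the \emph{shortcut partitions} of Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than~\cite{CCLMST23,CCLMST24}. These exist in all minor-free graphs. They yield an additive embedding of planar graphs into treewidth $O(\eps^{-4})$, tree covers of constant size, optimal distance oracles, and Steiner point removal with constant distortion. The original conjecture resisted these techniques, and its planar case is stated as open in~\cite{CCLMST24}.

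\begin{question}\label{q:planar}
Are planar graphs scatterable? Are $K_r$-minor-free graphs?
\end{question}

To the best of our knowledge, the answer was unknown already for treewidth $3$, and no proper minor-closed family was known not to be scatterable.

\begin{question}\label{q:which}
Which minor-closed families are scatterable? Is bounded treewidth enough?
\end{question}

\subsection{Our Results}

We settle both questions. See \Cref{tab:summary} for a summary. The answer to \Cref{q:planar} is negative.

\begin{restatable}[Lower Bound for Planar Graphs]{theorem}{PlanarLB}\label{thm:planar}
For every $L\ge1$ there are a weighted planar graph with $n\le 2^{2^{O(L)}}$ vertices and unique shortest paths, and a scale $\Delta$, such that every $(\sigma,\tau,\Delta)$-scattering partition has $\sigma\tau\ge L/12$. In particular, $\sigma\tau=\Omega(\log\log n)$.
\end{restatable}

Since shortest paths are unique in these graphs, the theorem refutes the conjecture under any treatment of ties. It shows that the freedom to reroute paths in a shortcut partition is necessary. In contrast, the conjecture holds for every fixed treewidth.

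\begin{restatable}[Scattering Partitions for Low Treewidth Graphs]{theorem}{TreewidthUB}\label{thm:tw}
Let $t\ge2$. Every weighted graph of treewidth at most $t$, with any consistent choice of shortest paths, has a $(1,2^{O(t\log t)},\Delta)$-scattering partition for every $\Delta>0$.
\end{restatable}

The two theorems together answer \Cref{q:which}.

\begin{restatable}[Characterization]{theorem}{Dichotomy}\label{thm:dichotomy}
A minor-closed family is scatterable if and only if it has bounded treewidth.
\end{restatable}

One can also read \Cref{def:scattering} as a requirement on \emph{all} shortest paths, tied ones included. Under this reading the conjecture fails even earlier, so the tie-breaking in \Cref{thm:tw} cannot be dropped.

\begin{restatable}[Lower Bound with Ties]{theorem}{TiesLB}\label{thm:ties}
If all tied shortest paths are counted, then the lower bound of \Cref{thm:planar} holds for a family of planar graphs of treewidth at most $24$.
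\end{restatable}

We do not determine the growth rate for planar graphs. The optimal value of $\sigma\tau$ lies between our $\Omega(\log\log n)$ and the bound $O(\log^2 n)$, which holds in all graphs~\cite{Fil20}.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Family} & \textbf{Bound on $\sigma\tau$} & \textbf{Ref}\\ \hline
General graphs & $O(\log^2 n)$ & \cite{Fil20}\\ \hline
Trees, cactus graphs, bounded pathwidth & $O(1)$ & \cite{Fil20}\\ \hline
Treewidth $2$ & $O(1)$ & \cite{HL22}\\ \hline
Treewidth $t$ & $2^{O(t\log t)}$ & \Cref{thm:tw}\\ \hline
Planar & $\Omega(\log\log n)$ & \Cref{thm:planar}\\ \hline
Planar of treewidth $24$, tied paths counted & $\Omega(\log\log n)$ & \Cref{thm:ties}\\ \hline
\end{tabular}
\caption{\it\small Previous and new bounds for scattering partitions.}\label{tab:summary}
\end{table}

\subsection{Techniques}

\paragraph{Planar graphs.} Let $S$ be a union of clusters. The other clusters are connected, so a path that visits many components of $G\setminus S$ meets many clusters. We build a graph with a small \emph{base} such that, for every bounded set $S$ containing the base, some shortest path with both ends in $S$ visits many components of $G\setminus S$.

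The starting point is a difference between two sources and three. The set $\{v: d(s_1,v)+d(s_2,v)\le R\}$ is bounded, and it contains the shortest paths from $s_1$ and $s_2$ to each of its vertices. For three sources, no bounded set with this property need exist. We realize this on a long cylinder with a spiral of \emph{ports}. The shortest path from source $t+1 \pmod 3$ to port $t$ overshoots and comes back through port $t+1$. A bounded set $S$ that contains port $0$ misses part of some port. At the first place where this happens, a shortest path leaves $S$ and then returns to it.

Each port holds smaller copies of the whole construction, and all three sources continue into these copies. Thus every level of the recursion gives one of the three sources a visit to a new component. To continue the recursion, we need the entire base of a copy to lie in $S$. We ensure this by making the base a bundle of parallel shortest paths, each of which leads to its own copy in the previous port. All the shortest paths we use are certified at once by a map into $\ell_\infty^3$.

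\paragraph{Low treewidth graphs.} A subtree of a tree decomposition is attached to the rest of the graph through at most $t$ vertices. With consistent tie-breaking, only $t^2$ shortest paths can pass through it. We may therefore replace a subtree by a graph of bounded size, and use induction on the part that remains.

We alternate between two steps. One step grows clusters from the attachment vertices, which guarantees that a short path sees only a few steps. The other step starts fresh clusters, which stops old clusters from growing forever. In both steps we first delete a set that hits all the relevant bags, so the width drops.

\subsection{Related Work}

Scattering partitions are a variant of the sparse partitions of Jia, Lin, Noubir, Rajaraman, and Sundaram~\cite{JLNRS05}, in which balls take the place of paths. The Steiner point removal problem goes back to Gupta~\cite{Gup01}. Our lower bound does not affect its solution in~\cite{CCLMST24}.

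Certifying shortest paths by potential functions is standard. Bodwin~\cite{Bod19} and Cizma and Linial~\cite{CL22} studied which consistent path systems can be realized as shortest paths. Reducing the width of a tree decomposition by removing balls that hit its bags is an idea used for multicuts and padded decompositions in~\cite{FIKMZ23,FFIKLMZ24}. The only outside result that our proofs use is the excluded grid theorem~\cite{RS86}, in \Cref{thm:dichotomy}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, edge weights are positive, and $d_G$ is the shortest path metric. A single vertex counts as a path. A choice of one shortest path for each connected pair of vertices is \emph{consistent} if every subpath of a chosen path is chosen. A small generic perturbation of the weights gives such a choice.

We use the standard definition of a tree decomposition. In particular, the nodes whose bags meet a given connected vertex set form a subtree.

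\begin{observation}\label{obs:split}
The vertices of a path of length at most $\lambda\delta$ can be partitioned into at most $\lambda+1$ subpaths, each of length at most $\delta$.
\end{observation}
\begin{proof}
Repeatedly remove the longest prefix of length at most $\delta$. Every piece but the last, together with the edge that follows it, has length more than $\delta$.
\end{proof}

\section{Calibrated Gadgets}\label{sec:gadget}

In this section, colors and coordinates of $\mathbb{R}^3$ are taken modulo $3$. We write $e_0,e_1,e_2$ for the unit vectors, $\one=e_0+e_1+e_2$, and $\|\cdot\|$ for the $\ell_\infty$ norm. Define the convex cones
\[
C_i=\{z\in\mathbb{R}^3:\ z_i>|z_{i+1}|\ \text{ and }\ z_i>|z_{i+2}|\}.
\]

\begin{definition}[Calibrated graph]
A \emph{calibrated graph} is a directed graph with edge colors in $\{0,1,2\}$ and a map $\Phi=(\phi_0,\phi_1,\phi_2):V\to\mathbb{R}^3$, such that $\Phi(v)-\Phi(u)\in C_i$ for every edge $u\to v$ of color $i$. The weight of this edge is $\phi_i(v)-\phi_i(u)$. An \emph{$i$-path} is a directed path of color $i$. The graph is \emph{unambiguous} if no vertex has two incoming edges of the same color.
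\end{definition}

Distances, components, and planarity always refer to the underlying undirected graph.

\begin{lemma}\label{lm:calibration}
In a calibrated graph, $d(u,v)\ge\|\Phi(u)-\Phi(v)\|$ for all $u,v$. An $i$-path from $u$ to $v$ is a shortest path, of length $\phi_i(v)-\phi_i(u)$. If the graph is unambiguous, it is the only shortest $u$-$v$ path.
\end{lemma}
\begin{proof}
Traversing an edge changes each coordinate of $\Phi$ by at most its weight. It increases $\phi_i$ by exactly its weight if and only if the edge has color $i$ and is traversed forward. Hence every $u$-$v$ path has length at least $\phi_i(v)-\phi_i(u)$, with equality only for $i$-paths. In an unambiguous graph, an $i$-path is determined by tracing it back from $v$.
\end{proof}

\begin{definition}[Gadget]\label{def:gadget}
A \emph{gadget of order $\ell$} is an unambiguous calibrated graph with $2\ell+1$ vertex-disjoint $0$-paths, called \emph{rails} and ordered from left to right. The first vertices of the rails are the \emph{entrances}, and their last vertices are the \emph{exits}. The leftmost rail contains a \emph{left gate} and the rightmost rail contains a \emph{right gate}. Entrances, exits, and gates are the \emph{terminals}. We require:
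\begin{enumerate}[label=\textbf{(G\arabic*)},noitemsep]
\item The graph has a planar drawing in a rectangle. The entrances lie on the bottom side and the exits on the top side, both in the order of the rails. The left gate lies on the left side and the right gate on the right side.
\item The entrances are the \emph{inputs of color $0$}, the right gate is the \emph{input of color $1$}, and the left gate is the \emph{input of color $2$}. No edge of color $i$ enters an input of color $i$.
\item Every rail vertex $v$ has $\|\Phi(v)\|\le50$.
\end{enumerate}
A single vertex with $\Phi=0$ is a gadget of order $0$, whose rectangle degenerates to a point.
\end{definition}

For a path $P$ and a set $S\subseteq V(G)$, let $\kappa_S(P)$ be the number of components of $G\setminus S$ that $P$ meets. The rest of the section proves the following lemma.

\begin{lemma}\label{lm:gadget}
For all integers $\ell\ge0$ and $M\ge1$ there is a gadget $G_{\ell,M}$ of order $\ell$ with the following property. Let $S$ be a vertex set that contains all the rails and satisfies $\|\Phi(v)\|\le M$ for all $v\in S$. Then for $i=0,1,2$ there is an $i$-path $P_i$ from an input of color $i$ to a vertex of $S$, such that
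\[
\kappa_S(P_0)+\kappa_S(P_1)+\kappa_S(P_2)\ge\ell .
\]
Furthermore, $G_{\ell,M}$ has at most $(C\ell M)^{2^\ell}$ vertices for $\ell\ge1$, where $C$ is an absolute constant.
\end{lemma}

\subsection{The Construction}

Let $G_{0,M}$ be a single vertex. For $\ell\ge1$, set
\[
k=2\ell-1,\qquad T=M+1,\qquad \eta=\frac1{20(T+4)},\qquad \eps=\frac{\eta}{600k},\qquad M'=50+\frac{2M}{\eps}.
\]
The gadget $G_{\ell-1,M'}$ has $k$ rails. Define points $p_t,q_t\in\mathbb{R}^3$ for $-4\le t\le T$ by
\[
p_0=0,\qquad p_{t+1}-p_t=6e_t-7e_{t+1}+4e_{t+2},\qquad q_t=p_t+\eta t\,e_t .
\]
Then $p_{t+3}=p_t+3\cdot\one$, and the coordinates of $p_t$ sum to $3t$. We build $G_{\ell,M}$ in four steps.

\paragraph{Step 1: ports.} For $0\le t\le T$, \emph{port $t$} consists of $k$ copies of $G_{\ell-1,M'}$, called its \emph{children}. In each of them, we add $t$ to every color and cyclically shift the coordinates of $\Phi$ accordingly. Thus its rails have color $t$, its right gate is an input of color $t+1$, and its left gate is an input of color $t+2$. In the $h$-th child, we then multiply $\Phi$ by $\eps$ and add $q_t+250h\eps\,e_t$.

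For $1\le h<k$ and $1\le j\le k$, a \emph{series edge} of color $t$ goes from the $j$-th exit of child $h$ to the $j$-th entrance of child $h+1$. This joins the rails of the children into $k$ \emph{rails of the port}, whose first and last vertices are the entrances and exits of the port. The \emph{$j$-th left (right) gate of the port} is that of its $j$-th child. Let $o_t$ be the $k$-th exit of the port.

\paragraph{Step 2: starting vertices.} Port $-1$ is a single $2$-path $x_1\to\dots\to x_k$ with $\Phi(x_j)=q_{-1}+j\eps\,e_2$. Its only entrance is $x_1$, its $j$-th right gate is $x_j$, and $o_{-1}=x_k$. We also add vertices $o_{-2}$ and $o_{-4}$, with $\Phi(o_{-2})=q_{-2}$ and $\Phi(o_{-4})=q_{-4}$. There is no vertex $o_{-3}$.

\paragraph{Step 3: edges between ports.} We add the following edges whenever both endpoints are defined.
\begin{itemize}[noitemsep]
\item \emph{Lane edges} of color $t$, from $o_t$ to every entrance of port $t+3$.
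\item \emph{Forward edges} of color $t$, from $o_t$ to every left gate of port $t+4$.
\item \emph{Backward edges} of color $t+1$, from the $j$-th exit of port $t+1$ to the $j$-th right gate of port $t$, for $-1\le t<T$ and $1\le j\le k$.
\end{itemize}

\paragraph{Step 4: rails.} Add entrances $a_0,\dots,a_{k+1}$ with $\Phi=-50e_0$, and exits $b_0,\dots,b_{k+1}$ with $\Phi=50e_0$. Add the edges of color $0$ that are needed to complete the following $k+2=2\ell+1$ rails:
\begin{gather*}
a_0\to o_{-4}\to b_0,\\
a_j\to(\text{rail $j$ of port $0$})\to x_j\to b_j\qquad(1\le j\le k),\\
a_{k+1}\to o_{-2}\to b_{k+1}.
\end{gather*}
The edge entering $x_j$ here is a backward edge from Step 3. Finally, add edges of color $0$ from $a_{k+1}$ to every left gate of port $1$. The left gate of $G_{\ell,M}$ is $o_{-4}$, and its right gate is $o_{-2}$.

\subsection{The Construction Is a Gadget}

\begin{claim}\label{clm:calibrated}
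$G_{\ell,M}$ is calibrated and unambiguous, and it satisfies (G2) and (G3).
\end{claim}
\begin{proof}
Edges inside a child remain calibrated, and so are the edges $x_j\to x_{j+1}$. We compute the displacement of $\Phi$ along the other edges.

By (G3), a series edge of port $t$ has displacement $250\eps\,e_t$ up to an error of norm $100\eps$. This lies in $C_t$.

Every rail vertex of port $t\ge0$ is within $(250k+50)\eps\le\eta/2$ of $q_t$. Likewise, the vertices $x_j$, $o_{-2}$, $o_{-4}$ are within $\eta/2$ of $q_{-1}$, $q_{-2}$, $q_{-4}$, respectively. Hence a lane edge of color $t$ has displacement $q_{t+3}-q_t=3\cdot\one+3\eta\,e_t$ up to an error of norm $\eta$. Its coordinate $t$ is at least $3+2\eta$, and the other two lie in $[3-\eta,3+\eta]$.

Since $|\eta t|\le1/20$, all these vertices are also within $0.1$ of the corresponding $p_t$. So, up to an error of norm $0.2$, forward and backward edges have displacements
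\[
p_{t+4}-p_t=9e_t-4e_{t+1}+7e_{t+2}\qquad\text{and}\qquad p_t-p_{t+1}=-6e_t+7e_{t+1}-4e_{t+2},
\]
respectively. These lie in $C_t$ and $C_{t+1}$, and the error does not change this.

We have $p_1=(6,-7,4)$, $p_{-1}=(7,-4,-6)$, $p_{-2}=(3,-10,1)$, and $p_{-4}=(4,-7,-9)$. Hence each edge of Step 4 goes from $-50e_0$ to a point of norm at most $11$, or from such a point to $50e_0$. Its displacement lies in $C_0$.

A new edge that enters a child enters one of its inputs and has the color of that input. Each input receives at most one such edge. Each $x_j$ receives one edge of color $0$ and one of color $2$. The vertices $o_{-2}$, $o_{-4}$, and $b_j$ receive one edge each, of color $0$, and $a_j$ receives none. Together with (G2) for the children, this proves that the graph is unambiguous and satisfies (G2).

Finally, for a rail vertex $v$, both $\Phi(v)+50e_0$ and $50e_0-\Phi(v)$ lie in $C_0\cup\{0\}$. This implies (G3).
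\end{proof}

\begin{claim}\label{clm:planar}
$G_{\ell,M}$ satisfies (G1).
\end{claim}
\begin{proof}
We draw the graph on a cylinder with three vertical columns, where column $i+1$ is to the right of column $i$, cyclically. Column $i$ contains the ports $t\equiv i$ in increasing order from bottom to top. The children of each port are also stacked from bottom to top. On the bottom circle of the cylinder, column $0$ begins with $a_1,\dots,a_k$, column $1$ with $o_{-2}$, and column $2$ with $o_{-4}$. The series edges, the lane edges, and the edges from $a_1,\dots,a_k$ fit inside the columns without crossings.

Consider the strip between columns $t$ and $t+1$. Going up, its two walls show the following groups of vertices, repeated with $t$ increased by $3$ each time.
\begin{center}
\begin{tabular}{l|l|l}
left wall & right wall & joined by\\ \hline
$o_{t-3}$ & left gates $1,\dots,k$ of port $t+1$ & forward edges\\
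right gates $1,\dots,k$ of port $t$ & exits $1,\dots,k$ of port $t+1$ & backward edges
\end{tabular}
\end{center}
All the exits of port $t+1$ are visible from the left, because the column continues only from the rightmost one. The edges respect the order on both walls, so they do not cross. In the strip between columns $0$ and $1$, the role of $o_{-3}$ is played by $a_{k+1}$, which we place on the bottom circle just to the right of $a_k$.

In the strip between columns $1$ and $2$, the lowest edges drawn so far go from $o_{-2}$ to port $2$. The vertices $x_1,\dots,x_k$ lie on the right wall below these edges. So we can join them without crossings to $b_1,\dots,b_k$ on the bottom circle, with $b_1$ nearest to $o_{-4}$. Place $a_0$, $b_0$, and $b_{k+1}$ so that the bottom circle reads
\[
o_{-4},\ a_0,\ a_1,\dots,a_{k+1},\ o_{-2},\ b_{k+1},\dots,b_1,\ b_0 .
\]
The four remaining edges join consecutive vertices of this circle. Capping the top of the cylinder gives a drawing in a disk, with the terminals in the cyclic order required by (G1).
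\end{proof}

\subsection{Leaving and Returning (Proof of \Cref{lm:gadget})}

\begin{proof}[Proof of \Cref{lm:gadget}]
We use induction on $\ell$. For $\ell=0$, let all three paths be the single vertex. Let $\ell\ge1$ and write $G=G_{\ell,M}$.

The rails of port $0$ are parts of the rails of $G$, so they lie in $S$. Some coordinate of $p_T$ is at least $T=M+1$, so no rail vertex of port $T$ lies in $S$. Hence there is a $t$ with $0\le t<T$ such that all the rails of port $t$ lie in $S$, while some rail $j$ of port $t+1$ contains a vertex $z\notin S$. Let $K$ be the $j$-th child of port $t$.

The rails of $K$ lie in $S$. Any two vertices of $S$ have $\Phi$-values within $2M$ of each other. So, in the original coordinates of $K$, every vertex of $S\cap V(K)$ has norm at most $50+2M/\eps=M'$. By induction, for each color $i$ there is an $i$-path $P'_i$ in $K$ from an input of $K$ of color $i$ to a vertex of $S$. These paths meet at least $\ell-1$ components of $K\setminus S$ in total, counted separately for each path. Only the terminals of $K$ have neighbors outside $K$, and they lie in $S$. Therefore every component of $K\setminus S$ is a component of $G\setminus S$. The component of $z$ is not one of them, as $z\notin V(K)$.

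We now extend the paths back to the inputs of $G$. Each $o_u$ is reached from an input of $G$ by a $u$-path. This path starts at $a_k$, $o_{-2}$, or $o_{-4}$, and follows lane edges and the rightmost rails of the ports in its column. Hence every entrance of a port $u\ge0$ is reached from an input of $G$ by a $u$-path. We reach the inputs of $K$ as follows.
\begin{itemize}[noitemsep]
\item An entrance of $K$ is reached in color $t$, along a rail of port $t$.
\item The left gate of $K$ is reached in color $t+2$, by the forward edge from $o_{t-4}$. If $t=1$, we use the edge from $a_{k+1}$ instead.
\item The right gate of $K$ is reached in color $t+1$, along the whole of rail $j$ of port $t+1$ and then its backward edge. This path contains $z$.
\end{itemize}
Let $P_i$ be $P'_i$ preceded by the appropriate path. It is an $i$-path, since $\phi_i$ increases strictly along it and so no vertex repeats. The path $P_{t+1}$ meets the component of $z$ in addition to those met by $P'_{t+1}$. Thus $\sum_i\kappa_S(P_i)\ge\ell$.

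It remains to bound the number of vertices $n(\ell,M)$. For an absolute constant $C$ we have $M'\le C\ell M^2$ and $n(\ell,M)\le C\ell M\cdot n(\ell-1,M')$. Let $M_h$ be the second parameter at depth $h$ of the recursion, so $M_0=M$. Then $C\ell M_{h+1}\le(C\ell M_h)^2$, and hence
\[
n(\ell,M)\le\prod_{h=0}^{\ell-1}(C\ell M)^{2^h}\le(C\ell M)^{2^\ell}.\qedhere
\]
\end{proof}

\section{Lower Bounds for Planar Graphs}

\subsection{Unique Shortest Paths (Proof of \Cref{thm:planar})}

\PlanarLB*
\begin{proof}
Let $G=G_{L,150}$ and $\Delta=100$. By \Cref{lm:gadget}, $G$ is planar and has $2^{2^{O(L)}}$ vertices. By \Cref{lm:calibration}, every $i$-path is the unique shortest path between its endpoints. Increase the weights by generic amounts that sum to at most $1$, and that are small enough to preserve this property. Now all shortest paths are unique, and $d_G(u,v)\ge\|\Phi(u)-\Phi(v)\|$ still holds.

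Consider a $(\sigma,\tau,\Delta)$-scattering partition, and let $S$ be the union of the clusters that meet a rail. Every $v\in S$ is within distance $\Delta$ of a rail vertex, so $\|\Phi(v)\|\le150$ by (G3). By \Cref{lm:gadget}, for some $i$ there is an $i$-path $P$ from a rail vertex to a vertex of $S$ with $\kappa_S(P)\ge L/3$.

A cluster that is not contained in $S$ is disjoint from $S$ and connected, so it lies in one component of $G\setminus S$. Therefore $P$ meets at least $L/3$ clusters. On the other hand, $P$ is a shortest path of length at most $150+50+1\le3\Delta$. By \Cref{obs:split}, it splits into at most $3\sigma+1\le4\sigma$ shortest paths of length at most $\Delta/\sigma$. So it meets at most $4\sigma\tau$ clusters, and $\sigma\tau\ge L/12$.
\end{proof}

\subsection{Tied Shortest Paths (Proof of \Cref{thm:ties})}

\TiesLB*
\begin{proof}
Repeat the construction of \Cref{sec:gadget} with $k=1$ in every order, and identify $a_0,a_1,a_2$ into one entrance $a$ and $b_0,b_1,b_2$ into one exit $b$. Identified vertices have the same $\Phi$-value and are consecutive on the outer face. So the graph is still calibrated and planar. Each port $t\ge0$ now consists of one child, which has at most four terminals.

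The rails are now the $0$-paths $a\to o_{-4}\to b$ and $a\to o_{-2}\to b$, together with $a\to R\to x_1\to b$ for every rail $R$ of port $0$. The rails are no longer disjoint, and the graph is no longer unambiguous. By \Cref{lm:calibration}, every $i$-path is still a shortest path.

In the proof of \Cref{lm:gadget}, let $K$ be the only child of port $t$. All the rails of port $t+1$ share their entrance and their exit. So we can route $P_{t+1}$ through whichever of them contains $z$. The rest of that proof is unchanged. So is the proof of \Cref{thm:planar}, where we now skip the perturbation.

We show by induction that the graph has a tree decomposition of width at most $24$ with a bag that contains all its terminals. Take a path decomposition whose bags consist of $a,b,x_1,o_{-2},o_{-4}$ and the terminals of at most five consecutive ports. These bags have at most $25$ vertices, and they cover all the edges outside the children. Attach the decomposition of each child to a bag that contains its terminals.
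\end{proof}

\section{Scattering Partitions of Low Treewidth Graphs (Proofs of \Cref{thm:tw,thm:dichotomy})}

Our construction uses no property of shortest paths other than consistency.

\begin{definition}[Path system]
A \emph{path system} in a graph $G$ is a set $\cP$ of paths that is closed under taking subpaths, contains every vertex and every edge, and contains at most one path between any two vertices. For a subgraph $H$, let $\cP[H]$ be the set of members contained in $H$. Let $\hop(u,v)$ be the least number of members whose concatenation is a $u$-$v$ walk.

A \emph{$(D,\tau)$-partition} is a partition of $V(G)$ into connected clusters, such that $\hop(u,v)\le D$ within each cluster and every member of $\cP$ meets at most $\tau$ clusters.
\end{definition}

If two members share vertices $u$ and $v$, they both contain the member between $u$ and $v$. Thus \emph{the intersection of two members is empty or a path}.

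For the induction we allow some large bags. A \emph{$(t,s)$-decomposition} is a tree decomposition whose nodes are \emph{regular} or \emph{free}. Every free node is a leaf with a regular neighbor. Regular bags have at most $t$ vertices, and free bags have at most $s$ vertices.

\begin{lemma}\label{lm:system}
Let $t\ge0$ and $s\ge\max\{1,2t^4\}$. If $G$ has a $(t,s)$-decomposition, then every path system in $G$ has a $(D_t,\tau_t)$-partition, where
\[
D_0=0,\qquad \tau_0=s,\qquad D_t=5t(D_{t-1}+4),\qquad \tau_t=11t^4(\tau_{t-1}+2).
\]
\end{lemma}

We prove \Cref{lm:system} by induction on $t$ in the next three subsections. We may assume that $G$ is connected. If all regular bags are empty, then $G$ lies in one free bag, and singletons form a $(0,s)$-partition. This covers the case $t=0$. Otherwise, root the decomposition at a regular node $r$ with a nonempty bag. Write $D'=D_{t-1}+2$ and $\tau'=\tau_{t-1}+2$.

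\subsection{Torsos}

For a regular node $z$, let $G_z$ be the subgraph induced by the bags in the subtree of $z$. Let $A_z$ be the intersection of the bag of $z$ with the bag of its parent, and let $A_r$ be the bag of $r$. We discard the subtrees in which $G_z$ is empty. Since $G$ is connected, every remaining $A_z$ is nonempty.

Let $W_z$ be the subgraph formed by the members of $\cP[G_z]$ that have both endpoints in $A_z$. It contains $A_z$, and it is a union of at most $t^2$ members. We also write $W_z$ for its vertex set.

Call $X\subseteq V(G_z)$ \emph{anchored at $z$} if $A_z\subseteq X$ and every component of $G[X]$ meets $A_z$. For such a set, the nodes of the subtree of $z$ whose bags meet $X$ form a subtree containing $z$. Let $R$ be the set of regular nodes among them. The \emph{successors} of $(z,X)$ are the regular nodes outside $R$ whose parent is in $R$. Let $U$ be the union of the bags of $R$ and of the free children of nodes in $R$. Then $X\subseteq U$, and every successor $y$ satisfies
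\[
V(G_y)\cap X=\emptyset\qquad\text{and}\qquad V(G_y)\cap U=A_y .
\]
The \emph{torso} of $(z,X)$ is the subgraph
\[
H=G[U]\ \cup\bigcup_{y\text{ successor}}W_y .
\]

\begin{claim}\label{clm:pieces}
Let $P\in\cP[G_z]$. If $P$ avoids $U$, then it lies in $G_y$ for a successor $y$. Otherwise, $P$ is the union of a member of $\cP[H]$ and at most two \emph{tails}. Each tail is a member of $\cP[G_y]$ that meets $A_y$, for some successor $y$.
\end{claim}
\begin{proof}
Every maximal subpath of $P$ outside $U$ lies in $G_y\setminus A_y$ for one successor $y$, and its neighbors on $P$ lie in $A_y$. If it has no neighbor on $P$, it is all of $P$. If it has two, then together with them it is contained in $W_y$. If it has one, then together with that neighbor it forms a tail, and this can happen only at the two ends of $P$.
\end{proof}

\begin{claim}\label{clm:torso}
The path system $\cP[H\setminus X]$ in $H\setminus X$ has a $(D',\tau')$-partition.
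\end{claim}
\begin{proof}
Fix a successor $y$. A vertex of $W_y\setminus A_y$ has degree at least $2$ in $H$, and all its edges in $H$ belong to $W_y$. If its degree is at least $3$, it is an endpoint of the intersection of two of the members that form $W_y$. There are at most $t^4$ such vertices. Let $B_y$ consist of these vertices and $A_y$, so $|B_y|\le 2t^4\le s$.

The other vertices of $W_y$ have degree $2$ and form maximal \emph{chains}. A chain together with its two neighbors in $B_y$ is a subpath of a member, and hence a member. Replace each chain by an edge between these two neighbors. By consistency, this creates no loops or parallel edges. Let $H^*$ be the result of doing this for all successors.

The bags of $R$, the bags of their free children, and a new free bag $B_y$ for each successor $y$ form a tree decomposition of $H^*$. Every bag of $R$ meets $X$, so $H^*\setminus X$ has a $(t-1,s)$-decomposition. The members of $\cP[H\setminus X]$ with both endpoints in $H^*$ give a path system in $H^*\setminus X$. By induction, it has a $(D_{t-1},\tau_{t-1})$-partition.

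The set $X$ avoids every $W_y$, and so it avoids the chains and their neighbors. Add each chain to the cluster of one of its two neighbors. The clusters are then connected in $H\setminus X$, and their hop diameters grow by at most $2$. A member gains new clusters only from the at most two chains that contain its endpoints.
\end{proof}

\subsection{The Construction}

We use two procedures that call each other. Each of them is called on a regular node $z$ at a time when the clustered vertices of $G_z$ are exactly $W_z$. Initially, we make each component of $W_r$ a cluster and call $\textsc{Start}(r)$.

\paragraph{$\textsc{Start}(z)$.} Let $X=W_z$, and let $H$ be the torso of $(z,X)$. Partition $H\setminus X$ into new clusters by \Cref{clm:torso}. Call $\textsc{Grow}(y)$ for every successor $y$.

\paragraph{$\textsc{Grow}(z)$.} Let $X$ be the set of all vertices on members of $\cP[G_z]$ that meet $A_z$. Then $W_z\subseteq X$. Let $H$ be the torso of $(z,X)$, and let $\cQ$ be the partition of $H\setminus X$ given by \Cref{clm:torso}. Define
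\[
X^+=X\cup\bigcup\{Q\in\cQ:\ \text{some member of $\cP[H]$ meets both $Q$ and $X$}\}.
\]
Add each component of $G[X^+\setminus W_z]$ to the cluster of one of its neighbors in $W_z$. Make each set of $\cQ$ outside $X^+$ a new cluster. Call $\textsc{Start}(y)$ for every successor $y$.

\medskip
In both procedures, $X$ is anchored at $z$. In \textsc{Grow}, every member of $\cP[H]$ that meets $X$ is contained in $X^+$. So every component of $G[X^+]$ meets $A_z\subseteq W_z$, and the required neighbors exist.

Both procedures cluster exactly the vertices of $H$ outside $W_z$. Since $V(H)\cap V(G_y)=W_y$, the precondition holds for every successor $y$. Successors lie strictly below $z$, so the process ends with a partition of $V(G)$. Its clusters are connected by construction.

\subsection{The Analysis}

\paragraph{Diameter.} Suppose that every vertex of a connected set is within $\rho$ hops of one of $t$ fixed vertices. Assign each vertex to such a fixed vertex. Fixed vertices assigned to the two ends of an edge are within $2\rho+1$ hops of each other. Hence the set has hop diameter at most $(t-1)(2\rho+1)+2\rho<t(2\rho+1)$. In particular, the initial clusters have hop diameter less than $3t$.

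Every other cluster has hop diameter at most $D'$ when it is created. Only \textsc{Grow} extends clusters, and $\textsc{Grow}(y)$ attaches vertices only to $W_y$. The set $W_y$ avoids the set $X$ of the preceding call to \textsc{Start}, so that call placed all of $W_y$ in newly created clusters. Thus every extension attaches to the \emph{original} part of a cluster.

In $\textsc{Grow}(y)$, every vertex of $X^+$ is within $\rho=D'+2$ hops of $A_y$. So each added vertex is within $t(2\rho+1)$ hops of the original part of its cluster. The final hop diameter is at most
\[
D'+2t(2D'+5)\le 5t(D_{t-1}+4)=D_t .
\]

\paragraph{Number of clusters.} We first bound the number of clusters met by a member of the torso of a call.

\begin{claim}\label{clm:count}
In a call to \textsc{Grow}, the set $X^+$ meets at most $t^2\tau'$ clusters, and so does every member of $\cP[H]$. In a call to \textsc{Start}, every member of $\cP[H]$ meets at most $3t^4\tau'$ clusters.
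\end{claim}
\begin{proof}
Consider $\textsc{Grow}(z)$. Each of the at most $t^2$ members that form $W_z$ lies in the graph $H\setminus X$ of the preceding call to \textsc{Start}, and so meets at most $\tau'$ clusters. The set $X^+$ meets only the clusters that meet $W_z$, which proves the first bound. A member of $\cP[H]$ that meets $X$ lies in $X^+$. A member that avoids $X$ meets at most $\tau'$ sets of $\cQ$, and each of these sets lies in a single cluster.

Consider $\textsc{Start}(z)$. If $z=r$, then $W_z$ meets at most $t$ clusters. Otherwise, the members that form $W_z$ lie in the torso of the preceding call to \textsc{Grow}, so $W_z$ meets at most $t^4\tau'$ clusters. A member $P\in\cP[H]$ intersects each member that forms $W_z$ in at most one subpath. So $P\setminus W_z$ consists of at most $t^2+1$ members of $\cP[H\setminus X]$. In total, $P$ meets at most $t^4\tau'+(t^2+1)\tau'\le3t^4\tau'$ clusters.
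\end{proof}

We now combine \Cref{clm:pieces,clm:count}.
\begin{enumerate}[noitemsep]
\item In $\textsc{Grow}(z)$, a member of $\cP[G_z]$ that meets $A_z$ lies in $X$. It meets at most $t^2\tau'$ clusters.
\item In $\textsc{Start}(z)$, a member of $\cP[G_z]$ that meets $U$ has at most two tails, which are covered by item 1. It meets at most $3t^4\tau'+2t^2\tau'\le5t^4\tau'$ clusters.
\item In $\textsc{Grow}(z)$, a member of $\cP[G_z]$ that meets $U$ has at most two tails. They are covered by item 2, because $A_y$ lies in the set $U$ of $\textsc{Start}(y)$. It meets at most $t^2\tau'+10t^4\tau'\le11t^4\tau'$ clusters.
\end{enumerate}
Given $P\in\cP$, take a deepest call whose graph $G_z$ contains $P$. By \Cref{clm:pieces}, $P$ meets the set $U$ of this call. So it meets at most $11t^4\tau'=\tau_t$ clusters. This completes the proof of \Cref{lm:system}. \qed

\subsection{Back to Shortest Paths}

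\TreewidthUB*
\begin{proof}
Let $s=2(t+1)^4$, and let $D=D_{t+1}$ and $\tau=\tau_{t+1}$ be given by \Cref{lm:system}. Both are $2^{O(t\log t)}$. Let $\cP$ be the set of chosen shortest paths of length at most $\Delta/D$, and delete the edges that are not members of $\cP$. Then $\cP$ is a path system in the remaining graph, which has a $(t+1,s)$-decomposition. Take a $(D,\tau)$-partition.

Its clusters are connected, and two vertices of one cluster are at distance at most $D\cdot\Delta/D=\Delta$. By \Cref{obs:split}, a chosen shortest path of length at most $\Delta$ splits into at most $D+1$ members of $\cP$. So it meets at most $(D+1)\tau=2^{O(t\log t)}$ clusters.
\end{proof}

\Dichotomy*
\begin{proof}
A family of bounded treewidth is scatterable by \Cref{thm:tw}. Robertson and Seymour~\cite{RS86} proved that graphs excluding a fixed planar minor have bounded treewidth. Hence a minor-closed family of unbounded treewidth contains every planar graph, and it is not scatterable by \Cref{thm:planar}.
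\end{proof}

\end{document}
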